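\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptions}{Assumptions}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Nn}{\mathcal N}
\newcommand{\bg}{\mathbf g}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[A.C. spectrum on tree-strips beyond the intersection of the bands]
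{Purely absolutely continuous spectrum on tree-strips beyond the intersection of the bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weakly disordered Schr\"odinger operators on the product of a tree of finite cone type with a finite set. For bounded potentials on branching trees, the spectrum is shown to be purely absolutely continuous away from finitely many energies, in the whole union of the bands. In the intersection of the bands we remove all assumptions on the distribution. On the Bethe strip we reach the $\ell^1$ edges for every irreducible distribution, with no density or moment condition. In particular, for any weak bounded disorder the entire spectrum of the Bethe strip is purely absolutely continuous.
\end{abstract}

\maketitle

\section{Introduction}

The product of a tree with $\{1,\dots,m\}$ is called a tree-strip of width $m$. A Schr\"odinger operator on it is an operator on the tree with an $m\times m$ matrix potential. If the potential is constant, the operator is a direct sum of $m$ shifted adjacency operators. We call these the channels, and their absolutely continuous (a.c.) spectra the bands. A random potential mixes the channels, and the problem is to decide where the spectrum stays purely a.c.\ at weak disorder.

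For $m=1$ and the regular tree $\BB$ of degree $K+1\ge3$, Klein \cite{Kl} proved purity inside the band $(-2\sqrt K,2\sqrt K)$ for potentials with a second moment. Other approaches to this regime are \cite{ASW,FHS,AB,JLW,JL}, and trees of finite cone type are treated in \cite{KLW,KLW2}. Aizenman and Warzel \cite{AW} discovered that resonances create a.c.\ spectrum up to the $\ell^1$ edges $\pm(K+1)$, beyond which there is localization \cite{A}. Drogin and Smart \cite{DS} proved purity for $|E|<K+1-\varepsilon$. They assume a fourth moment and a regular density, which excludes Bernoulli potentials.

On strips, purity has been proved in the \emph{intersection} of the bands, which is empty when the shifts are far apart. This was done for the Bethe strip in \cite{FHH,KS}. Sadel did it for trees of finite cone type, assuming that all moments are finite \cite{Sa1}, and for Fibonacci-like trees with bounded potentials \cite{Sa2}. Outside the intersection, Shamis \cite{Sh} obtained the existence of a.c.\ spectrum on the Bethe strip for GOE potentials. Purity and the case of diagonal disorder were left open there. In this paper we pass from the intersection to the union, and we remove the moment and density assumptions.

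\vspace{.2cm}

We use the setting of \cite{Sa1}. Let $S$ be an $s\times s$ matrix of non-negative integers. In the rooted tree $\TT^{(q)}$ the root has label $q$, and each vertex of label $p$ has $S_{pr}$ children of label $r$. On the forest $\TT=\bigcup_q\TT^{(q)}$, or on $\BB$, consider
\begin{equation}
(Hu)(x)=\sum_{y\sim x}u(y)+\big(A+W(x)\big)u(x),\qquad u(x)\in\CC^m .
\end{equation}
Here $A=\diag(a_1,\dots,a_m)$ is real, which is no loss of generality, and the $W(x)$ are independent identically distributed Hermitian matrices. If $W=\lb V$ and $V(x)$ has a fixed law $\nu$, we write $H_\lb=\bigoplus_qH^{(q)}_\lb$.

Let $\Gamma^{(q)}_z$ be the Green's function of the adjacency operator at the root of $\TT^{(q)}$. For real $E$ let $\Gamma^{(q)}_E=\lim_{\eta\downarrow0}\Gamma^{(q)}_{E+i\eta}$, when this limit exists in $\CC$. Set
\[
I_q=\{E:\im\Gamma^{(q)}_E>0\},\qquad I_{A,S}=\bigcap_{j,q}(I_q+a_j),\qquad
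\bg_j=\diag\big(\Gamma^{(1)}_{E-a_j},\dots,\Gamma^{(s)}_{E-a_j}\big).
\]
The set $\hat I_{A,S}$ of \cite{Sa1} consists of those $E\in I_{A,S}$ for which $\det(1-\Theta S)\ne0$ whenever $\Theta$ is a non-empty product of matrices $\bg_j\bg_k$ and $(\bg_j\bg_k)^*$. We work with a larger set. Call $E\in\RR$ \emph{regular}, and write $E\in\Rr$, if for all $j,k$:
\begin{enumerate}
\item[(R1)] all entries of $\bg_j$ exist;
\item[(R2)] $\det(1-\bg_j\bg_kS)\neq0$;
\item[(R3)] $\prod_{l=1}^r|\Gamma^{(q_l)}_{E-a_j}|<1$ for every cycle $q_1\to\dots\to q_r\to q_1$, where $p\to q$ means $S_{pq}>0$.
\end{enumerate}

\begin{assumptions}
We use one or the other of two branching conditions.
\begin{enumerate}
\item[{\rm(S0)}] No irreducible diagonal block of $S$ is a permutation matrix.
\item[{\rm(S1)}] Every vertex has at least two children.
\end{enumerate}
\end{assumptions}

Condition (S0) allows leaves and line segments. It holds for the regular trees, for the Fibonacci trees, and for every irreducible $S$ that does not generate a half-line.

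\begin{prop}\label{prop-reg}
{\rm(i)} Under {\rm(S0)}, the set $\RR\setminus\Rr$ is finite.

{\rm(ii)} Under {\rm(S1)}, $\hat I_{A,S}=I_{A,S}\cap\Rr$, and $I_{A,S}\setminus\hat I_{A,S}$ is finite.
\end{prop}

The last statement was conjectured in \cite{Sa1}. The purity theorem of that paper is case (b) of the next result, under the extra hypothesis that $\nu$ has all moments.

\begin{theorem}\label{main}
Suppose that either
\begin{enumerate}[{\rm(a)}]
\item $\nu$ has compact support, $S$ is arbitrary, and $\mathcal E=\Rr$; or
\item $\nu$ is arbitrary, {\rm(S1)} holds, and $\mathcal E=\hat I_{A,S}$.
\end{enumerate}
Then there is an open neighborhood $U$ of $\{0\}\times\mathcal E$ in $\RR^2$ such that, for each $\lb$, the spectrum of $H_\lb$ in $\{E:(\lb,E)\in U\}$ is almost surely purely a.c. Moreover, a compact subset of $\mathcal E\cap\bigcup_j(I_q+a_j)$ lies almost surely in the spectrum of $H_\lb^{(q)}$ when $\lb$ is small.
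\end{theorem}

On the Bethe strip there are no exceptional energies, and one can go beyond the bands. Call $A+W$ \emph{irreducible} if no subspace other than $0$ and $\CC^m$ is almost surely invariant under $A+W(x)$. This is automatic for $m=1$.

\begin{theorem}\label{main-bethe}
Given $K\ge2$, $m$, $a_*$ and $\varepsilon>0$, there is $b>0$ with the following property. Suppose that $\|A\|\le a_*$, that $A+W$ is irreducible, and that $\PP(\|W(x)\|>b)\le b$. Then $H$ on $\BB\times\{1,\dots,m\}$ almost surely has no singular spectrum in
\begin{equation}\label{window}
\bigcup_{j=1}^m\,[\,a_j-K-1+\varepsilon,\ a_j+K+1-\varepsilon\,].
\end{equation}
\end{theorem}

\begin{coro}\label{coro}
{\rm(i)} Let $A$ be arbitrary and let $\nu$ have compact support. For small $\lb$, the entire spectrum of $H_\lb$ on the Bethe strip is almost surely purely a.c.

{\rm(ii)} Consider the Anderson model on the product of $\BB$ with a finite connected graph, with any non-constant single-site distribution. Let the $a_j$ be the adjacency eigenvalues of the graph. For small $\lb$, the spectrum in \eqref{window} is almost surely purely a.c.
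\end{coro}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item To our knowledge, Theorem~\ref{main-bethe} and Corollary~\ref{coro} are new for $m=1$ as well, for instance for Bernoulli potentials.
\item The number $K+1$ is optimal. For $m=1$, $A=0$ and weak Gaussian disorder there is dense pure point spectrum in $|E|>K+1+\varepsilon$ \cite{A,DS}. Now take $A=\diag(0,a)$ with $a>K+1$ and a diagonal Gaussian potential. The second channel then has point spectrum near $E=0$. So irreducibility is needed in Theorem~\ref{main-bethe}, and boundedness is needed in Theorem~\ref{main}(a).
\item General trees do have exceptional energies. The matrix $S=\left(\begin{smallmatrix}2&2\\0&0\end{smallmatrix}\right)$ satisfies {\rm(S0)}. If $\nu(\{0\})>0$, then pairs of sibling leaves with zero potential make each $a_j$ an eigenvalue for all $\lb$.
\item We do not prove an analogue of Theorem~\ref{main-bethe} for non-regular trees. Nor do we address the continuity of the averaged spectral density, which \cite{Sa1} also establishes on its set of energies.
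\end{enumerate}
\end{remark}

One of the two main ingredients of Theorem~\ref{main-bethe} is the following stability result. Let $G(z)$ be the Green's matrix at the root of the $K$-ary tree-strip, and let $\Gamma$ be its boundary value at $E$ for $W=0$.

\begin{theorem}\label{conc}
Let $K\ge2$, and let $A$ and $E\in\RR$ be arbitrary. If $W(x)\to0$ in probability and $z\to E$ with $\im z>0$, then $G(z)\to\Gamma$ in probability.
\end{theorem}

For $m=1$ a quantitative version is proved in \cite{DS} under the assumptions mentioned above. Our proofs draw on several earlier ideas. The function $\gamma$ of Section~\ref{sec-stab} modifies the hyperbolic distance of \cite{FHS,KLW2} so that it stays finite in closed channels. The linearization leading to (R2) comes from \cite{KS,Sa1}. Convexity is used to force concentration as in \cite{AB,DS}. Rescaled imaginary parts are studied in \cite{ASW,JLW}. Lemma~\ref{lem-amp} quantifies a zero-one argument of \cite{AW}, and Section~\ref{sec-res} implements the resonance mechanism of that paper. In place of a density for the potential, we use the fact that the density of states is bounded below at almost every energy with respect to itself.

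\vspace{.2cm}

Section~\ref{sec-reg} proves Proposition~\ref{prop-reg}, and Section~\ref{sec-tools} contains two probabilistic lemmas. Section~\ref{sec-stab} gives the estimate behind Theorem~\ref{main}. Sections~\ref{sec-conc} and~\ref{sec-res} deal with the Bethe strip. The main theorems are deduced in Section~\ref{sec-proofs}, using the spectral criteria of the appendix.

\section{Proof of Proposition~\ref{prop-reg}}\label{sec-reg}

We write $x^-$ for the parent of $x$, giving each root a fictitious parent. The cone of $x$ is $\TT_x$, and $\TT_n(x)$ is its $n$-th generation, with $\TT_0(x)=\{x\}$. The free Green's functions satisfy
\begin{equation}\label{free}
\Gamma^{(p)}_z\Big(z+\sum_qS_{pq}\Gamma^{(q)}_z\Big)=-1,\qquad
\im\Gamma^{(p)}_z=|\Gamma^{(p)}_z|^2\Big(\im z+\sum_qS_{pq}\im\Gamma^{(q)}_z\Big).
\end{equation}
Thus $\diag(|\Gamma_z^{(p)}|^2)S$ has spectral radius less than $1$ for $\im z>0$. Under (R1) we can pass to the limit. The matrix $\bg_j$ is then invertible, $M_j=|\bg_j|^2S$ has spectral radius at most $1$, and $M_j$ fixes the vector $(\im\Gamma^{(q)}_{E-a_j})_q$. These facts also appear in \cite{KLW,Sa2}.

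For $x$ of label $q$ put $\Gamma_x=\diag(\Gamma^{(q)}_{E-a_1},\dots,\Gamma^{(q)}_{E-a_m})$. For $y\in\TT_x$ let $T_y$ be the product of the matrices $-\Gamma_v$ along the path from $x$ to $y^-$, with $T_x=1$.

\begin{lemma}\label{lem-free}
Let $E$ be regular. There are $C_0$ and $\ep_n\to0$ such that, for all $x$ and with $y$ running over $\TT_n(x)$,
\[
\sum_y\|T_y\|^2\le C_0,\qquad \max_y\|T_y\|\le\ep_n,\qquad \sum_yT_y^*T_y\le\ep_n+C_0\im\Gamma_x .
\]
\end{lemma}

\begin{proof}
A path of labels decomposes into simple cycles and a remainder of bounded length. So the second bound follows from (R3).

The $j$-th diagonal entry of $\sum_yT_y^*T_y$ is a row sum of $M_j^n$. Let $Z$ be the set of labels with $\Gamma^{(q)}_{E-a_j}$ real. By \eqref{free}, the children of these labels lie in $Z$, so $M_j$ is block triangular. The block outside $Z$ fixes a positive vector, so its powers are bounded. The block on $Z$ is also a diagonal block of the block triangular matrix $\bg_j^2S$. Its spectral radius is one of its eigenvalues, so by (R2) it is less than $1$. Hence $M_j^n$ is bounded, and its rows indexed by $Z$ tend to zero. This gives the other two bounds.
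\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-reg}]
A solution of $s$ polynomial equations in $s$ unknowns with non-zero Jacobian is algebraic over the field of coefficients \cite[Ch.~VIII, Prop.~5.3]{La}. With $\Gamma_z=\diag(\Gamma_z^{(p)})$, the Jacobi matrix of the first system in \eqref{free} is $-\Gamma_z^{-1}(1-\Gamma_z^2S)$. It is invertible for large $\im z$. So the $\Gamma^{(q)}_z$ are algebraic over $\CC(z)$. The same then holds for $\det(1-\Gamma_{z-a_j}\Gamma_{z-a_k}S)$, which tends to $1$ as $\im z\to\infty$.

Each of these functions $f$ therefore satisfies an equation $\sum_{l=0}^rp_l(z)f^l=0$ with polynomials $p_0,p_r\ne0$. If $p_0(E)p_r(E)\neq0$, then $f$ is bounded near $E$. Its cluster set at $E$ is connected and consists of non-zero roots of a polynomial, so $f$ has a finite non-zero limit. Thus (R1) and (R2) fail at only finitely many energies.

Assume (S0) and (R1), and suppose that a simple cycle violates (R3). The irreducible block of $M_j$ containing this cycle dominates the weighted matrix of the cycle and differs from it. By Perron--Frobenius its spectral radius exceeds $1$, which is impossible. This proves (i).

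Now assume (S1) and $E\in I_{A,S}$. For $p\to q$, \eqref{free} gives $|\Gamma^{(p)}_{E-a_j}|^2\im\Gamma^{(q)}_{E-a_j}<\im\Gamma^{(p)}_{E-a_j}$. Multiplying along a cycle gives (R3). The set $Z$ is empty, so the proof of Lemma~\ref{lem-free} applies without (R2). If $\Theta$ has $r\ge2$ factors, the absolute row sums of $(\Theta S)^n$ are at most $\max_x\sum_y\|T_y\|^{2r}\to0$. Hence $\det(1-\Theta S)\ne0$. The remaining case $r=1$ is (R2), and (ii) follows.
\end{proof}

\section{Some estimates for the Green's matrices}\label{sec-tools}

Let $\eta=\im z>0$. Let $H_x$ be the restriction of $H$ to $\TT_x$, let $G_x=(H_x-z)^{-1}(x,x)$, and put
\[
Y_x=\im G_x=(G_x-G_x^*)/2i>0,\qquad h_x=A+W(x)-z .
\]
With sums over the children of $x$, we have
\begin{equation}\label{rec}
G_x^{-1}=h_x-\sum_yG_y,\qquad
Y_x=G_x^*\Big(\eta+\sum_yY_y\Big)G_x=G_x\Big(\eta+\sum_yY_y\Big)G_x^* .
\end{equation}
If $z$ is fixed and $W(x)\to0$ in probability, then $G_x$ tends to its free value in probability. This is strong resolvent convergence, since finitely supported vectors form a core for the free operator.

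A \emph{solution} on $\TT_x$ is obtained by choosing $u(x^-)\in\CC^m$ and setting $u(y)=-G_yu(y^-)$ for $y\in\TT_x$. With the sum over the children of $y$, it satisfies
\begin{equation}\label{eq}
u(y^-)+h_yu(y)+\sum_{y'}u(y')=0 .
\end{equation}
We write $X_y=(u(y^-),u(y))$.

A family indexed by the vertices is \emph{stationary} if its value at $x$ is a function of the potential in $\TT_x$, the function depending only on the label of $x$. A \emph{flux} is a stationary family of matrices $Q_x>0$ with $Q_x\ge\frac12G_x^*(\sum_yQ_y)G_x$. Given a flux, we put
\[
F_y=\langle u(y^-),Q_yu(y^-)\rangle,\qquad \rho_x=\sup_u\frac{|X_x|^2}{F_x},
\]
so that $F_x\ge\frac12\sum_yF_y$. Unless we say otherwise, $Q=Y$. In that case $F_x\ge\sum_yF_y$, and $\|G_x\|$ and $\|Y_x^{-1}\|$ are at most $\rho_x$.

The first lemma turns a bound that holds with high probability into moment bounds, however heavy the tails of $W$ are.

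\begin{lemma}\label{lem-tail}
Assume {\rm(S1)}, and let $N=\max_x|\TT_4(x)|$ and $\ep_0=1/(2N^2)$. Mark each vertex $v$ according to the value of $W(v)$, with probability $\pi$. Let $\Ww$ be the smallest set that contains $x$ whenever a vertex in generations $0$ to $3$ of $\TT_x$ is marked, or two vertices of $\TT_4(x)$ lie in $\Ww$.
\begin{enumerate}[{\rm(i)}]
\item If $4N^3\pi\le1$, then $\PP(x\in\Ww)\le2N\pi$.
\item Suppose that $\|h_v\|\le L$ at unmarked vertices. For any flux, if $\PP(\rho_x>R)\le\ep_0$ for all $x$, then $\E[\rho_x^p\,;\,x\notin\Ww]\le C_{p,L}R^p$ for all $p\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Ww$ is the increasing union of the sets obtained by applying its two rules $k$ times to the empty set. The corresponding probabilities satisfy $\pi_{k+1}\le N\pi+N^2\pi_k^2$, which gives (i) by induction.

For (ii), suppose first that $X_y$ is known for all $y\in\TT_2(x)$ except one. Each child of $x$ has a known child, so $u$ is known at all children of $x$. Some child of $x$ has only known children, and \eqref{eq} at that child determines $u(x)$. Then \eqref{eq} at $x$ determines $u(x^-)$.

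Now let two vertices of $\TT_4(x)$ be unknown. By the previous paragraph, at most one vertex of $\TT_2(x)$ remains unknown, so $X_x$ is again determined. If $x\notin\Ww$, the linear maps involved are bounded in terms of $L$ and $N$. Discard the two vertices of $\TT_4(x)$ with the largest $\rho_y$, and use $\sum_{y\in\TT_4(x)}F_y\le16F_x$. We find that $\rho_x$ is at most $C$ times the third largest $\rho_y$, where $C>1$ depends only on $L$ and $N$.

So if $x\notin\Ww$ and $\rho_x>Ct$, then three vertices of $\TT_4(x)$ have $\rho_y>t$, and two of them lie outside $\Ww$. By independence, $f(t)=\max_x\PP(\rho_x>t,\,x\notin\Ww)$ satisfies $f(Ct)\le N^2f(t)^2$. Hence $f(C^kR)\le2^{-2^k}$.
\end{proof}

This proof uses only \eqref{eq}, the inequality $F_x\ge\frac12\sum F_y$ and the independence of disjoint cones. We will also apply it to rescaled solutions and their limits. We write $\Ww_L$ for $\Ww$ when the marked vertices are those with $\|W(v)\|>L$. This set does not depend on $z$, and $\PP(x\in\Ww_L)\to0$ as $L\to\infty$.

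\begin{lemma}\label{lem-amp}
Let every vertex have $K\ge2$ children, all with the same label, and let $\sigma_x\ge0$ be stationary. Let $0<\theta<1$ and $0<K\ep\le\frac14$. Suppose that for each child $y$ of $x$ we have $\sigma_x\ge\theta\sigma_y$ on an event which is independent of the potential in $\TT_y$ and has probability at least $1-\ep$.
\begin{enumerate}[{\rm(i)}]
\item If $\PP(\sigma_x\ge t_*)\ge\frac12$, then $\PP(\sigma_x\ge ct_*)\ge1-2K\ep$, with $c=c(K,\theta,\ep)>0$.
\item If $\PP(\sigma_x>t_*)\le\frac12$ and $1<k<K(1-\ep)$, then for all $t>0$
\[
\PP(\sigma_x>t)\le C(K,k,\ep)\,(t_*/t)^{\log k/\log(1/\theta)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(t)$ be $\PP(\sigma_x\ge t)$ in case (i) and $\PP(\sigma_x>t)$ in case (ii). Writing $f=f(t)$,
\[
f(\theta t)\ge1-(1-f)^K-K\ep f\ge\max\big\{f(2-f-K\ep),\ Kf(1-\ep-Kf)\big\}.
\]
While $f\le1-2K\ep$, each step multiplies $f$ by at least $1+K\ep$. This gives (i). In case (ii), the first bound gives $f(\theta^{-j}t_*)\le(4/5)^j$. The second then gives $f(\theta^{-j}t_*)\le f(\theta^{1-j}t_*)/k$ for $j\ge j_0(K,k,\ep)$.
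\end{proof}

Restriction to $\TT_y$, for a child $y$ of $x$, is a bijection between the spaces of solutions, and
\begin{equation}\label{transfer}
u(x^-)=-\Big(h_x-\sum_{y'\ne y}G_{y'}\Big)u(x)-u(y).
\end{equation}
If $h_x$ and these $G_{y'}$ have norm at most $L$, then $|X_x|\le C|X_y|$. So, for any flux, each of the quantities
\begin{equation}\label{sigmas}
\sup_u\frac{F_x}{|X_x|^2}\qquad\text{and}\qquad\frac{\det Q_x}{\det(1+G_x^*G_x)}
\end{equation}
satisfies $\sigma_x\ge\theta\sigma_y$ on this event, with $\theta=\theta(K,m,L)$. The second quantity is the ratio of the determinants of the forms $F_x$ and $|X_x|^2$, and can be computed in any basis of solutions.

\section{Stability at regular energies}\label{sec-stab}

Fix $E\in\Rr$. Let $\kappa>0$ be small, and let $|z-E|<\kappa^2$ with $\im z>0$. In this section constants do not depend on $\kappa$, $\lb$ or $z$. By \eqref{rec},
\begin{equation}\label{res}
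G_y-\Gamma_y=\Gamma_y\Big(\sum_{y'}(G_{y'}-\Gamma_{y'})+z-E-W(y)\Big)G_y .
\end{equation}
For a solution put $D_y=(G_y-\Gamma_y)u(y^-)$. Then
\begin{equation}\label{D}
u(y)=-\Gamma_yu(y^-)-D_y,\qquad D_y=-\Gamma_y\Big(\sum_{y'}D_{y'}+(z-E-W(y))u(y)\Big).
\end{equation}
Define
\begin{equation}
\gamma_x=\min\big\{\gamma\ge0:\ |D_x|^2\le\gamma F_x+\kappa^2|u(x^-)|^2\text{ for all solutions}\big\}.
\end{equation}
The term with $\kappa^2$ allows for fluctuations in closed channels, which may carry no flux. The function $\gamma_x$ is continuous in $z$, and it vanishes exactly when $\|G_x-\Gamma_x\|\le\kappa$. Since $\|Y_x\|\le C+\|G_x-\Gamma_x\|$ and $|D_x|\le C|X_x|$,
\begin{equation}\label{gam}
\|G_x-\Gamma_x\|\le C(\gamma_x+\gamma_x^{1/2}+\kappa),\qquad\gamma_x\le C\rho_x .
\end{equation}
We will also use that, for $w=u(x^-)$,
\begin{equation}\label{imG}
\langle w,\im\Gamma_x\,w\rangle\le F_x+|w||D_x| .
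\end{equation}

\begin{lemma}\label{lem-gamma}
Let $n$ be large, and then $\kappa$ small. If $\|W\|\le\kappa^2$ in generations $0$ to $n-1$ of $\TT_x$, then
\[
\gamma_x\le\sum_{y\in\TT_n(x)}c_y\gamma_y+C\kappa^2,\qquad c_y=6\|T_y\|^2+C_n\kappa^2 .
\]
\end{lemma}

\begin{proof}
All sums run over $\TT_n(x)$. Put $w=u(x^-)$ and
\[
d^2=\sum|D_y|^2,\qquad\ell^2=\sum|u(y^-)|^2,\qquad\Sigma=F_x\sum\gamma_y .
\]
Let $d_*$ be the largest $|D_v|$ in generations $0$ to $n$. Iterating the first equation in \eqref{D} gives $|u(v^-)-T_vw|\le C_nd_*$. Iterating the second gives $d_*\le C_nd+C_n\kappa^2(|w|+d_*)$, and so $d_*\le C_n(d+\kappa^2|w|)$. It follows that
\begin{align}
|D_x|&\le\sum\|T_y\||D_y|+C_n\kappa^2(|w|+d),\label{Dx}\\
\ell^2&\le2\sum|T_yw|^2+C_n(d^2+\kappa^4|w|^2).\notag
\end{align}
The definition of $\gamma_y$ gives $d^2\le\Sigma+\kappa^2\ell^2$. For small $\kappa$ we obtain
\[
\ell^2\le4\sum|T_yw|^2+C_n(\Sigma+\kappa^4|w|^2),\qquad d^2\le C_n(\Sigma+\kappa^2|w|^2).
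\]
Insert $|D_y|\le(\gamma_yF_y)^{1/2}+\kappa|u(y^-)|$ in \eqref{Dx}. By Cauchy--Schwarz and $\sum F_y\le F_x$,
\[
|D_x|^2\le F_x\sum\big(3\|T_y\|^2+C_n\kappa^2\big)\gamma_y+12C_0\kappa^2\sum|T_yw|^2+C_n\kappa^4|w|^2 .
\]
By Lemma~\ref{lem-free} and \eqref{imG}, $\sum|T_yw|^2\le\ep_n|w|^2+C_0(F_x+|w||D_x|)$. If $12C_0\ep_n\le\frac14$, the middle term above is at most
\[
\tfrac14\kappa^2|w|^2+C\kappa^2F_x+\tfrac12|D_x|^2+C\kappa^4|w|^2 .
\]
After absorbing $\frac12|D_x|^2$, the coefficient of $|w|^2$ is $(\frac12+C_n\kappa^2)\kappa^2\le\kappa^2$.
\end{proof}

In case (a) of Theorem~\ref{main} put $\Ww=\emptyset$, and take $\lb$ so small that $\|W\|\le\kappa^2$ almost surely. In case (b) put $\Ww=\Ww_{\kappa^2}$. Let $\chi_x$ be the indicator of $x\notin\Ww$.

\begin{prop}\label{prop-stab}
Let $E\in\mathcal E$. For every small $\kappa$ there is $\lb_0>0$ such that, for $|\lb|<\lb_0$, $|z-E|<\kappa^2$ and all $x$,
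\[
\E\big[\chi_x\|G_x-\Gamma_x\|^2\big]\le C\kappa^4,\qquad\PP(x\in\Ww)\le\kappa^{16}.
\]
In case {\rm(b)} we also have $\PP(\rho_x>C)\le\ep_0$.
\end{prop}

\begin{proof}
Fix $n$ so large that Lemma~\ref{lem-gamma} applies and, for small $\kappa$,
\[
\sum c_y\le C,\qquad\sum c_y^2\le\tfrac1{16},\qquad\sum\|T_y\|^4\le\tfrac14 .
\]
Put $\hat\gamma_x=\chi_x\gamma_x$ and $\delta_x=\chi_x(G_x-\Gamma_x)$. We write $\|\cdot\|_p$ for the $L^p$ norm, maximized over the labels, using the Hilbert--Schmidt norm on matrices. Let $\Omega_x$ be the event that generations $0$ to $n$ of $\TT_x$ avoid $\Ww$. For small $\lb$ we have $\PP(\Omega_x^c)\le\kappa^{16}$.

By \eqref{rec}, $\rho_x\le(1+\|G_x^{-1}\|^2)/\eta$. So $\hat\gamma_x$ is bounded in terms of $\eta$, and $\phi(z)=\|\hat\gamma\|_1$ is continuous. We claim that
\begin{equation}\label{boot}
\phi(z)\le\kappa^2\quad\Longrightarrow\quad\phi(z)\le C\kappa^3 .
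\end{equation}

\emph{Step 1: higher moments.} In case (b), $\im\Gamma_x$ is positive definite. So \eqref{imG} gives $|w|^2\le C(F_x+|D_x|^2)$, and therefore $\rho_x\le C(1+\gamma_x)$. Thus $\PP(\rho_x>2C)\le\kappa^2+\kappa^{16}\le\ep_0$. Lemma~\ref{lem-tail} and \eqref{gam} give $\|\hat\gamma\|_8\le C$, so $\hat\gamma_x1_{\Omega_x^c}$ has $L^4$ norm at most $C\kappa^2$. In case (a) this variable is zero.

For independent centered variables, $\|\sum\xi_y\|_4\le3^{1/4}(\sum\|\xi_y\|_4^2)^{1/2}$. Lemma~\ref{lem-gamma} therefore yields $\|\hat\gamma\|_4\le C\phi+\frac12\|\hat\gamma\|_4+C\kappa^2$. Together with \eqref{gam}, this gives
\[
\|\hat\gamma\|_4\le C\kappa^2,\qquad\|\delta\|_4\le C\kappa .
\]

\emph{Step 2: linearization.} Write $\delta_x=\Gamma_x(\sum_y\delta_y)\Gamma_x+r_x$, with the sum over the children of $x$. On $\Omega_x$, \eqref{res} bounds $r_x$ by terms that are quadratic in $\delta$ or carry a factor $\kappa^2$. Off $\Omega_x$ we use H\"older's inequality. In both cases we find $\|r\|_2\le C\kappa^2$.

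The means of the $(j,k)$ entries of the $\delta_x$ form a vector in $\CC^s$, and $1-\bg_j\bg_kS$ maps this vector to $O(\kappa^2)$. So $\E\delta_x=O(\kappa^2)$ by (R2). Iterating $n$ times shows that $\delta_x$ differs from $\sum_{y\in\TT_n(x)}T_y\delta_yT_y$ by $O(\kappa^2)$ in $L^2$. The terms of this sum are independent, so $\|\delta\|_2\le\frac12\|\delta\|_2+C\kappa^2$. Thus $\|\delta\|_2\le C\kappa^2$.

It follows that $\PP(\hat\gamma_x>0)=\PP(\|\delta_x\|>\kappa)\le C\kappa^2$. Hence $\phi\le\|\hat\gamma\|_2\cdot C\kappa\le C\kappa^3$, which is \eqref{boot}.

\emph{Step 3: continuity.} Choose $z_0=E+i\eta_0$ in the half-disc such that the free Green's matrices at $z_0$ are within $\kappa/2$ of the $\Gamma_x$. Then $\phi(z_0)\to0$ as $\lb\to0$. If $C\kappa<1$, continuity and \eqref{boot} give $\phi<\kappa^2$ on the whole half-disc. The bounds of Steps 1 and 2 then hold throughout.
\end{proof}

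\section{Concentration on the Bethe strip}\label{sec-conc}

In this section every vertex has $K\geq2$ children. The free value is $\Gamma=\diag(\Gamma_{E-a_j})$, where $K\Gamma_e^2+e\Gamma_e+1=0$ and $|\Gamma_e|\le K^{-1/2}$. We have $\im\Gamma_e>0$ if $|e|<2\sqrt K$, and $\Gamma_e$ is real otherwise.

The eigenvalues of a flux may have very different sizes. We first show that they follow a deterministic pattern. Given a matrix $B>0$, write $\tilde Z=B^{1/2}ZB^{-1/2}$ for matrices and $\tilde u=B^{1/2}u$ for vectors.

\begin{lemma}\label{lem-shape}
Let $\ep>0$ be small in terms of $K$, and suppose that $\|G_x\|,\|h_x\|\le L$ with probability at least $1-\ep$. For every flux $Q$ there is a deterministic matrix $B>0$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item With probability at least $1-C_K\ep$, we have $M^{-1}B\le Q_x\le MB$ and $\|\tilde G_x\|\le M$. Here $M=M(K,m,L,\ep)$.
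\item For all $L'$ and $\pi>0$ there is $M'=M'(K,m,L,\ep,L',\pi)$ such that
\[
\PP\big(\|h_x\|\le L',\ \|\tilde h_x\|>M'\big)\le\pi .
\]
\item Fix the law of $A+W$ and suppose that it is irreducible. Then $\|B\|\|B^{-1}\|$ is bounded, uniformly in $Q$ and in bounded $z$ satisfying the hypothesis.
\end{enumerate}
\end{lemma}

\begin{proof}
The constant $M$ may grow from line to line. Let $\sigma_x$ be the second quantity in \eqref{sigmas}, and let $t$ be a median of it. By Lemma~\ref{lem-amp},
\begin{equation}\label{dettight}
\PP(\sigma_x<t/M)\le C_K\ep,\qquad\PP(\sigma_x>rt)\le Mr^{-c}\quad(r>0),
\end{equation}
where $c=c(K,m,L)>0$.

(i) Let $y,y'$ be children of $x$. With probability at least $1-C_K\ep$, the matrices $G_x,G_x^{-1},G_y,G_{y'}$ are bounded and $\sigma_x,\sigma_y,\sigma_{y'}\in[t/M,Mt]$. Then
\[
\det(Q_y+Q_{y'})\le M\det Q_x\le Mt,\qquad\det Q_y,\ \det Q_{y'}\ge t/M .
\]
If $0<P\le P'$ and $\det P'\le M\det P$, then $P'\le MP$. Hence $M^{-1}Q_{y'}\le Q_y\le MQ_{y'}$. By independence and Fubini's theorem, we can freeze $Q_{y'}$ at a value $B$ with $\det B\ge t/M$, keeping the probability of this comparison at least $1-C_K\ep$. When it holds at both $x$ and $y$, the flux inequality gives $G_x^*BG_x\le MB$, which bounds $\tilde G_x$.

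(ii) Let $y$ be a child of $x$, and condition on a value of $W(y)$ with $\|h_y\|\le L'$. With probability at least $\frac12$, we have $\|h_x\|\le L$, and all children and siblings of $y$ satisfy (i) and $\|G\|\le L$. Parametrize the solutions on $\TT_x$ by $v=u(y)$. Then $u(x)=-G_y^{-1}v$, and $|X_x|\le C(K,L,L')|v|$ by \eqref{transfer}. Using one child and one sibling of $y$,
\[
F_x\ge M^{-1}\big(|\tilde v|^2+|\tilde G_y^{-1}\tilde v|^2\big).
\]
Taking determinants gives $\sigma_x\ge c't\|\tilde G_y^{-1}\|^2$, where $c'>0$ depends only on $K,m,L,\ep,L'$. Moreover $\|\tilde G_y^{-1}\|\ge\|\tilde h_y\|-KM$. The second bound in \eqref{dettight} now gives (ii).

(iii) Suppose that $\|B\|\|B^{-1}\|\to\infty$ along a sequence. Along a subsequence, the ratio of two consecutive eigenvalues of $B$ diverges, and the spectral projection above this gap converges to some $\Pi\ne0,1$. Whenever $\Pi(A+W(x))(1-\Pi)\ne0$, we get $\|\tilde h_x\|\to\infty$. By (ii) this event has probability zero, contrary to irreducibility.
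\end{proof}

\begin{proof}[Proof of Theorem~\ref{conc}]
For a sequence of laws with $W\to0$ in probability, put $\psi_k(z)=\E\min\{1,\|G_x(z)-\Gamma\|\}$. Suppose that $z_k\to E$ and $\psi_k(z_k)>\ep$ for all $k$. We may take $\ep$ small. There are $\eta_k\to0$ with $\psi_k(E+i\eta_k)\to0$. Moving $z_k$ along the segment to $E+i\eta_k$, we may therefore assume that $\psi_k(z_k)=\ep$. We shall prove that $\psi_k(z_k)\to0$ along a subsequence, which is a contradiction. The index $k$ is dropped from now on.

\emph{Step 1: rescaling.} Lemma~\ref{lem-shape} applies to $Q=Y$, with $L=\|A\|+|E|+2$ and with $2\ep$ in place of $\ep$. By part (ii), $\tilde h_x$ is tight. The rescaled solutions $\tilde u$ satisfy \eqref{eq} with $\tilde h$ in place of $h$. By part (i), the variables
\[
\tilde\sigma_x=\sup_u F_x/|\tilde X_x|^2,\qquad\tilde\rho_x=\sup_u|\tilde X_x|^2/F_x
\]
are bounded with probability at least $1-C_K\ep$. Hence $\tilde\sigma_x$ is tight by Lemma~\ref{lem-amp}(ii). Also $\tilde\rho_x$ is tight by Lemma~\ref{lem-tail}, where we mark the vertices at which $\|\tilde h\|$ is large.

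Pass to a subsequence on which the eigenvectors of $B$ and the ratios of its eigenvalues converge, the latter in $[0,\infty]$. After changing $B$ by a bounded factor and conjugating by unitary matrices tending to $1$, we may assume
\[
B=\sum_{p=1}^rt_p\Pi_p,\qquad t_{p+1}/t_p\to0,
\]
with fixed orthogonal projections $\Pi_p$. The blocks of a matrix then transform as $\tilde Z_{pq}=(t_p/t_q)^{1/2}Z_{pq}$. Since $h_x\to A-E$ and $\tilde h_x$ is tight, $A$ commutes with every $\Pi_p$, and so does $\Gamma$. Every limit of $\tilde h_x$ is block upper triangular with block diagonal part $A-E$.

\emph{Step 2: a limiting object.} The solutions with $u(x^-)=Y_x^{-1/2}e_j$ form a basis that is orthonormal for $F_x$. They satisfy $|\tilde X_y|^2\le\tilde\rho_y$ for all $y\in\TT_x$. Their restrictions to the cone of a child are expressed in the basis of that child by a contraction. All these data, together with the $\tilde h_x$, $\tilde\sigma_x$ and $\tilde\rho_x$, are tight in the product topology. Pass to a limit in law along a subsequence.

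For each $x$ we obtain a random $m$-dimensional space $\Ll_x$ of functions on $\TT_x\cup\{x^-\}$, with a positive definite form $F_x$. These have the following properties.
\begin{itemize}
\item The functions solve \eqref{eq} with the triangular limits of $\tilde h$, and they are determined by $X_x$.
\item Restriction maps $\Ll_x$ into $\Ll_y$ for each child $y$, and $F_x\ge\sum_yF_y$.
\item The data on disjoint cones are independent and identically distributed.
\item With probability at least $\frac12$, all $u\in\Ll_y$ satisfy $u(y)=-\Xi_yu(y^-)$. Here $\Xi_y$ is block upper triangular, $\|\Xi_y\|\le M$, and its diagonal blocks have non-negative imaginary part. We then call $y$ \emph{good}.
\end{itemize}
The last property follows from Lemma~\ref{lem-shape}(i) and the bound $\|G_y\|\le L$.

\emph{Step 3: rigidity.} Write $u_p=\Pi_pu$. Let $\Ll^p_x$ consist of those $u\in\Ll_x$ with $u_q\equiv0$ for all $q>p$. We claim that almost surely
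\begin{equation}\label{claim}
D_x:=-u_p(x)-\Gamma u_p(x^-)=0\qquad\text{for all }u\in\Ll^p_x .
\end{equation}
For $u\in\Ll_x^p$, the component $u_p$ solves the free equation at energy $E$. So Lemma~\ref{lem-tail}, with no marked vertices, shows that
\[
\rho^p_x=\sup_{u\in\Ll_x^p}\big(|u_p(x^-)|^2+|u_p(x)|^2\big)/F_x
\]
has all moments. The same holds for $\gamma_x=\sup_{u\in\Ll^p_x}|D_x|^2/F_x$. The free equation gives $D_x=-\Gamma\sum_yD_y$, and so
\begin{equation}\label{CS}
|D_x|\le K^{-1/2}\sum_y|D_y|\le K^{-1/2}\sum_y(\gamma_yF_y)^{1/2}.
\end{equation}
Thus $\gamma_x\le K^{-1}\sum_y\gamma_y$. Both sides have the same mean, so they are equal almost surely. Comparing variances shows that $\gamma_x$ is a constant.

Suppose that this constant is positive, and take a maximizer $u$ with $F_x=1$. Equality in \eqref{CS} forces the $D_y$ to coincide and $F_y=1/K$, and each restriction of $u$ is again a maximizer. By induction, $u_p(y)=K^{-n/2}v_n$ and $F_y=K^{-n}$ for all $y\in\TT_n(x)$, where
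\[
v_{n+1}+v_{n-1}=K^{-1/2}(E-A)v_n .
\]
Almost surely, every late generation contains a vertex with $\rho_y^p$ below a fixed bound. So the sequence $v_n$ is bounded, and its $j$-th coordinate has the form
\[
\alpha_j\big(-\sqrt K\,\Gamma_{E-a_j}\big)^n+\beta_j\big(-\sqrt K\,\overline{\Gamma_{E-a_j}}\big)^n,
\]
with $\beta_j=0$ unless $\im\Gamma_{E-a_j}>0$. Indeed, outside the band the second solution grows exponentially, and at a band edge it grows linearly.

Now average the relation $u_p(y)=-(\Xi_y)_{pp}u_p(y^-)$ over the good vertices of $\TT_n(x)$. By Hoeffding's inequality and Borel--Cantelli, $v_n=-\sqrt K(\Xi+o(1))v_{n-1}$, where $\Xi$ is deterministic and $\im\Xi\ge0$. Let $\zeta=-\sqrt K\,\overline{\Gamma_{E-a_j}}$ with $\im\Gamma_{E-a_j}>0$. The Ces\`aro mean $v$ of $\zeta^{-n}v_n$ has $j$-th coordinate $\beta_j$ and satisfies $\Xi v=\overline{\Gamma_{E-a_j}}\,v$. Since $\im\Xi\ge0$, this forces $v=0$. So all $\beta_j$ vanish and $D_x=0$, a contradiction. This proves \eqref{claim}.

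\emph{Step 4: conclusion.} Apply \eqref{claim} at every vertex, for $p=r,r-1,\dots$ in turn. If $u\in\Ll_x$ and $u_q(x^-)=0$ for all $q>p$, we find that $u\in\Ll^p_x$ and $u_p(x)=-\Gamma u_p(x^-)$. In particular, $u(x^-)=0$ implies $u=0$. So $\Ll_x$ is described by $u(x)=-\Xi_xu(x^-)$, where $\Xi_x$ is block upper triangular with block diagonal part $\Gamma$.

Consequently $\tilde G_x$ converges in law to $\Xi_x$. The diagonal blocks of $G_x$ therefore tend to those of $\Gamma$, and the blocks above the diagonal tend to zero. Finally, $B^{-1/2}Y_xB^{-1/2}$ has norm at most $\tilde\sigma_x(1+\|\tilde G_x\|^2)$, and $t_1$ is bounded. So the off-diagonal blocks of $Y_x$ tend to zero, and hence so do the blocks of $G_x$ below the diagonal. Thus $G_x\to\Gamma$ in probability.
\end{proof}

\section{Resonances}\label{sec-res}

Let $G(x,y)$ be the Green's matrix of $H$ on $\BB$. For neighbors $x\sim v$, let $G^{(x|v)}$ be the Green's matrix at $x$ after $v$ is removed. It has the law of $G_x$ in Section~\ref{sec-conc}. Fix a vertex $o$. Let $\Omega_L$ be the event that, in the tree rooted at $o$, no child of $o$ lies in $\Ww_L$. Put
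\[
\Nn(z)=\E\Tr\im G(o,o),\qquad\Nn_L(z)=\E\big[1_{\Omega_L}\Tr\im G(o,o)\big].
\]
The next proposition says that if the mean of the imaginary part is bounded below, then so is its typical value.

\begin{prop}\label{prop-res}
Let $\dist(E,\sigma(A))<K+1$. There is $b>0$ such that the following holds whenever $A+W$ is irreducible and $\PP(\|W(x)\|>b)\le b$. For all $L,C_*\ge1$ there is $R_*$ such that, for $|z-E|<b$ and $\im z>0$,
\begin{equation}\label{hyp}
1+\Nn(z)\le C_*\Nn_L(z)
\end{equation}
implies $\PP(\rho_x>R_*)\le\ep_0$.
\end{prop}

We need a flux identity that runs in the opposite direction. For an oriented edge $(v,x)$ define
\[
\Yy_{vx}=G(v,v)\Big(\eta+\sum_{v'\sim v,\,v'\ne x}\im G^{(v'|v)}\Big)G(v,v)^* .
\]
Then $0\le\Yy_{vx}\le\im G(v,v)\le\sum_{x'\sim v}\Yy_{vx'}$. The Schur complement formula gives
\begin{equation}\label{schur}
\begin{gathered}
G(x,x)^{-1}=(G^{(x|v)})^{-1}-G^{(v|x)},\qquad G(x,x)G^{(v|x)}=G^{(x|v)}G(v,v),\\
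G(x,x)=G^{(x|v)}+G^{(x|v)}G(v,v)G^{(x|v)} .
\end{gathered}
\end{equation}
From this and \eqref{rec} we get $\Yy_{xy}\ge\sum_{v\sim x,\,v\ne y}G^{(x|v)}\Yy_{vx}(G^{(x|v)})^*$.

For a non-backtracking path $(y_{-1},y_0,\dots,y_k)$, write $G_{y_l}=G^{(y_l|y_{l-1})}$ and $P=G_{y_{k-1}}\cdots G_{y_0}$. Iterating the last inequality,
\begin{equation}\label{back}
\Yy_{y_{k-1}y_k}\ge\sum P\,\Yy_{y_{-1}y_0}P^*,
\end{equation}
where the sum runs over the $K^k$ paths with the given last edge. There are also $K^k$ paths with a given first edge, and all paths are equivalent under automorphisms of $\BB$. So, for any bounded stationary $Q\ge0$,
\begin{equation}\label{transport}
\E\Tr\Big[\Yy_{x^-x}\sum_{y\in\TT_k(x)}P^*Q_yP\Big]\le\E\Tr[\Yy_{x^-x}Q_x].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop-res}]
\emph{Step 1: constants.} Let $g=\|\Gamma\|$. The hypothesis on $E$ says that $g>1/K$, that is,
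\[
\beta:=\frac{\log K}{\log g^{-2}}\in(\tfrac12,1].
\]
Fix $g_0\in(0,g)$ above all the moduli $|\Gamma_{E-a_j}|$ that differ from $g$. Let $J$ be the diagonal matrix with entry $1$ where $|\Gamma_{E-a_j}|=g$ and entry $-1$ elsewhere. Put $J'=|1-\Gamma^2|^2J$.

We choose small numbers $\alpha,\delta,\delta',\ep,b$ in this order, depending only on $K,A,E$. The constants $c_0,C_1,C_2$ and those implied by $O(\cdot)$ depend only on $K,A,E$, and not on these five numbers. The constants $c,C,M$ may depend on everything except $z$.

Put $g_\pm=ge^{\pm\alpha}$, with $g_0<g_-$ and $g_+\le0.8$. For $\delta$ small, $\|G-\Gamma\|\le\delta$ implies
\begin{equation}\label{cone}
\|G\|\le g_+,\qquad G^*JG\ge g_-^2J,\qquad G^*J'G\ge g_0^2J'+c_0 ,
\end{equation}
because these inequalities are strict at $G=\Gamma$ for a suitable $c_0>0$.

By Theorem~\ref{conc}, we can choose $b$ so that $\PP(\|G_x-\Gamma\|>\delta'/2)\le\ep$ for all the laws and all the $z$ under consideration. Apply Lemma~\ref{lem-shape} to $Q=Y$ and put $R=1/\|B\|$. Call $x$ \emph{fine} if
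\[
\|G_x-\Gamma\|\le\delta'/2\qquad\text{and}\qquad(MR)^{-1}\le Y_x\le M/R .
\]
By irreducibility, this has probability $1-O(\ep)$ for a suitable $M\ge1$. A fine vertex has $\rho_x\le2MR$. So it suffices to bound $R$, and we assume that $R$ is large.

Suppose that the siblings of $y$ are fine and that $\|W(y^-)\|\le b$. Then, for $r\in\{\delta,\delta'\}$,
\begin{equation}\label{keep}
\|G_y-\Gamma\|\le r\quad\Longrightarrow\quad\|G_{y^-}-\Gamma\|\le r .
\end{equation}
Indeed, \eqref{res} bounds the last norm by $\frac{K+1}{2K}r+O(r^2+b)$.

Let $n$ be the least integer with $g_+^{2n}MR\le\delta'$. Then
\begin{equation}\label{n}
\frac{\log R}{\log g_+^{-2}}\le n\le C_1\log R,\qquad g_+^{2n}\ge c/R .
\end{equation}
Call a path $(y_{-1},\dots,y_n)$ \emph{admissible} if $y_n$ is fine, the siblings of $y_1,\dots,y_n$ are fine, and $\|W(y_l)\|\le b$ for $0\le l<n$. These events are independent, so a given path is admissible with probability at least $e^{-\alpha n}$. On an admissible path, all $G_{y_l}$ are within $\delta'$ of $\Gamma$ by \eqref{keep}. A fine sibling of $y_1$ gives $\|Y_{y_0}^{-1}\|=O(MR)$.

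\emph{Step 2: admissible paths carry a part of $\Nn$.} Define
\[
Q^0_x=K^{-n}g_+^{-2n}\sum P^*P,
\]
with the sum over the admissible paths starting with $(x^-,x)$. Then $0\le Q^0_x\le1$. If $Jw=w$, then \eqref{cone} gives $|Pw|^2\ge g_-^{2n}|w|^2$. Hence $\E\|Q^0_x\|\ge\pi_0:=e^{-5\alpha n}$. We claim that
\begin{equation}\label{step2}
\E\Tr[\Yy_{x^-x}Q^0_x]\ge cR^{-C_2\alpha}\Nn .
\end{equation}
For $\tau>0$ put
\[
\Lambda_x=\sum_{k\ge0}2^{-k}\sum_{y\in\TT_k(x)}P^*(Q_y^0+\tau)P .
\]
The series converges because solutions are square summable, and $\Lambda$ is a flux.

Let $\sigma_x$ be the first quantity in \eqref{sigmas} for this flux. Since $\sigma_x\ge\|Q_x^0\|/2$, we have $\PP(\sigma_x>\pi_0/4)\ge\pi_0/2$. Let $B_\Lambda$ be the matrix that Lemma~\ref{lem-shape} assigns to $\Lambda$. Then $\PP(\sigma_x>M\|B_\Lambda\|)\le\frac12$. So Lemma~\ref{lem-amp}(ii), with $k=5/4$, gives $\|B_\Lambda\|\ge c\pi_0^{O(1)}$.

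By Lemma~\ref{lem-shape}(i),(iii) and \eqref{n}, the quantity $\rho_x$ of the flux $\Lambda$ is at most $CR^{O(\alpha)}$ with probability at least $1-\ep_0$. Apply Lemma~\ref{lem-tail} with a large $p$. For a suitable $C_2$, and uniformly in $\tau$, we get
\[
\PP\big(x\notin\Ww_L,\ \|\Lambda_x^{-1}\|>R^{C_2\alpha}\big)\le R^{-4}.
\]
For the flux $Y$, the same lemma gives $\E[\rho_x^2;x\notin\Ww_L]\le CR^2$. Also $\Tr\Yy_{x^-x}\le m\|Y_x^{-1}\|\le m\rho_x$, and by symmetry $\E[\Tr\Yy_{x^-x};x\notin\Ww_L]\ge\Nn_L/(K+1)$. Cauchy--Schwarz and \eqref{hyp} now yield
\[
\E\Tr[\Yy_{x^-x}\Lambda_x]\ge R^{-C_2\alpha}\Big(\frac{\Nn_L}{K+1}-\frac CR\Big)\ge cR^{-C_2\alpha}\Nn .
\]
By \eqref{transport}, the left side is at most $2\E\Tr[\Yy_{x^-x}Q_x^0]+2\tau\Nn$. Letting $\tau\to0$ proves \eqref{step2}.

\emph{Step 3: a lower bound at the end of the path.} For a matrix $Y\ge0$ put
\[
\omega(Y)=\max\{\langle v,Jv\rangle:\ vv^*\le Y\}.
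\]
This function is monotone, and $\Tr(JY)/m\le\omega(Y)\le\|Y\|$. By \eqref{cone}, $\omega(GYG^*)\ge g_-^2\omega(Y)$ whenever $\|G-\Gamma\|\le\delta$. From now on let
\[
\sigma_x=\omega(Y_x)\,1_{\{\|G_x-\Gamma\|\le\delta\}}\le1 .
\]

Fix an edge $(v,y)$ and put $\hat G=G^{(v|y)}$. Let $\Yy'$ be the part of the sum \eqref{back} that comes from admissible paths with $k=n$ and last edge $(v,y)$. By the symmetry used for \eqref{transport},
\begin{equation}\label{count}
\E\Tr\Yy'=K^ng_+^{2n}\,\E\Tr[\Yy_{x^-x}Q_x^0].
\end{equation}

Suppose that there is such a path. At its start, $\|G(y_{-1},y_{-1})\|\le\|Y_{y_0}^{-1}\|=O(MR)$. Iterating the last identity in \eqref{schur} along the path gives
\[
G(y,y)=\Gamma(1-\Gamma^2)^{-1}+O(\delta'+g_+^{2n}MR)=\Gamma(1-\Gamma^2)^{-1}+O(\delta').
\]
Hence $\hat G=G_y^{-1}-G(y,y)^{-1}=\Gamma+O(\delta')$, which is within $\delta$ of $\Gamma$. Moreover $\im\hat G=Z\Yy_{vy}Z^*\ge Z\Yy'Z^*$, where
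\[
Z=\hat G\,G(v,v)^{-1}=1-\hat GG_y=1-\Gamma^2+O(\delta').
\]
In particular $Z^*JZ\ge J'-c_0/2$. Iterating the last inequality in \eqref{cone} gives $P^*J'P\ge c_0P^*P-\|J'\|g_0^{2n}$ on admissible paths. Therefore
\[
m\,\omega(\im\hat G)\ge\Tr(Z^*JZ\,\Yy')\ge\tfrac12c_0\Tr\Yy'-\|J'\|g_0^{2n}\sum\Tr\Yy_{y_{-1}y_0},
\]
with the sum over the same paths.

If there is no admissible path, then $\Yy'=0$. Since $\hat G$ has the law of $G_x$, \eqref{count} and \eqref{step2} give
\[
m\,\E\sigma_x\ge K^n\Nn\big(cg_+^{2n}R^{-C_2\alpha}-Cg_0^{2n}\big).
\]
By \eqref{n}, $n\ge\log R/(2\log K)$. So the second term is negligible if $C_2\alpha<\log(g/g_0)/\log K$. Also $\Nn\ge\Nn_L\ge1/C_*$ by \eqref{hyp}. Using \eqref{n} again,
\begin{equation}\label{lower}
\E\sigma_x\ge cR^{\beta_+-1-C_2\alpha},\qquad\beta_+=\frac{\log K}{\log g_+^{-2}} .
\end{equation}

\emph{Step 4: an upper bound.} Suppose that the siblings of a child $y$ of $x$ are fine and that $\|W(x)\|\le b$. Then \eqref{keep} and $Y_x\ge G_xY_yG_x^*$ give $\sigma_x\ge g_-^2\sigma_y$. Also $\PP(\sigma_x>M/R)\le\frac12$. Lemma~\ref{lem-amp}(ii), with $k=Ke^{-\alpha}$, gives
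\[
\PP(\sigma_x>t)\le C(Rt)^{-\beta_-},\qquad\beta_-=\frac{\log K-\alpha}{\log g_-^{-2}}<1 .
\]
Integrating over $0<t<1$ yields $\E\sigma_x\le CR^{-\beta_-}$. Comparing this with \eqref{lower},
\[
R^{\beta_++\beta_--1-C_2\alpha}\le C .
\]
As $\alpha\to0$, the exponent tends to $2\beta-1>0$. So for small $\alpha$ the number $R$ is bounded.
\end{proof}

\section{Proof of the main theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $E\in\mathcal E$, take $\kappa$ and $\lb_0$ from Proposition~\ref{prop-stab}, and let $I=(E-\kappa^2/2,E+\kappa^2/2)$. Let $|\lb|<\lb_0$, and let $z$ lie in the half-disc. In case (a), $\E\|G_x\|^2\le C$. In case (b), Lemma~\ref{lem-tail} gives $\E[\|G_x\|^2;x\notin\Ww_L]\le C_L$ for every $L$, and $\PP(x\in\Ww_L)\to0$.

By Lemma~\ref{lem-A1}, almost surely the spectral measure of each $H_x$ at its root is a.c.\ on $I$. By Lemma~\ref{lem-A2}, $H_\lb$ has no singular spectrum in $I$. Let $U$ be the union of the rectangles $(-\lb_0,\lb_0)\times I$. For fixed $\lb$, countably many of the intervals $I$ cover the corresponding section of $U$. This proves the first statement.

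Now suppose that $\im\Gamma_x\ne0$ at the root $x$ of $\TT^{(q)}$. By \eqref{free}, $\im\Gamma_x=\sum_{y\in\TT_n(x)}T_y^*\im\Gamma_yT_y$. So, by Lemma~\ref{lem-free}, the number of $y\in\TT_n(x)$ with $\im\Gamma_y\ne0$ tends to infinity. For these $y$ and small $\kappa$, Proposition~\ref{prop-stab} gives $\PP(\Tr Y_y\ge c)\ge\frac12$ on the half-disc, with $c>0$. The same bound holds for the boundary values at almost every point of $I$.

By independence, almost surely almost every point of $I$ lies in the a.c.\ spectrum of some $H_y$. Cutting one edge is a finite rank perturbation, so $I$ lies in the a.c.\ spectrum of $H^{(q)}_\lb$. Compactness gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-bethe}]
The pairs $(A,E)$ with $\|A\|\le a_*$ and $E$ in \eqref{window} form a compact set, and a small change of $A$ can be absorbed into $W$. So it suffices to fix $(A,E)$, take $b$ from Proposition~\ref{prop-res}, and treat the interval $I=(E-b/2,E+b/2)$.

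Let $\mu$ be the trace of the spectral measure at $o$. Let $\mathcal T_R$ be the set of $E'\in I$ such that $\PP(\rho_x>R)\le\ep_0$ at $z=E'+i\eta$ for all $0<\eta<b/2$. This set is closed in $I$. For a child $x$ of $o$ we have $\|G(o,o)\|\le\rho_x$. So Lemmas~\ref{lem-tail} and~\ref{lem-A1} show that $\mu$ is almost surely a.c.\ on $\mathcal T=\bigcup_{R\in\mathbb N}\mathcal T_R$.

It remains to show that $\mu(I\setminus\mathcal T)=0$ almost surely. Put $\bar\mu=\E\mu$ and $\bar\mu_L=\E[1_{\Omega_L}\mu]$. Any Radon measure on $\RR$ has a finite derivative with respect to $\bar\mu_L$ at $\bar\mu_L$-almost every point \cite[Theorem~2.12]{Ma}. Hence, for $\bar\mu_L$-almost every $E'$,
\[
\sup_{r>0}\frac{\min\{r,1\}+\bar\mu([E'-r,E'+r])}{\bar\mu_L([E'-r,E'+r])}<\infty .
\]
The Poisson kernel is a positive superposition of indicators of centered intervals. So \eqref{hyp} holds at $z=E'+i\eta$ for all $\eta\le1$, with $C_*$ depending on $E'$.

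If $E'\in I$, Proposition~\ref{prop-res} gives $E'\in\mathcal T$. Thus $\bar\mu_L(I\setminus\mathcal T)=0$ for every $L$. Since $\PP(\Omega_L)\to1$, we get $\mu(I\setminus\mathcal T)=0$ almost surely. The vertex $o$ was arbitrary, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
(i) Decompose $\CC^m$ orthogonally into minimal subspaces that are invariant under all $A+\lb v$ with $v\in\operatorname{supp}\nu$. Fix $v_0\in\operatorname{supp}\nu$. On each subspace, write the potential as $A'+W'$, where $A'$ and $W'$ are the restrictions of $A+\lb v_0$ and $\lb(V-v_0)$. Then $A'+W'$ is irreducible and $\|W'\|\le C|\lb|$.

The spectrum of the corresponding summand of $H_\lb$ lies within $2\sqrt K+C|\lb|$ of $\sigma(A')$. Since $2\sqrt K<K+1$, Theorem~\ref{main-bethe} covers all of it for small $\lb$. The constant $b$ can be chosen uniformly in $A'$ and in the dimension, which is at most $m$.

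(ii) Work in the basis of vertices of the finite graph, and let $\lb\ne0$. Differences of matrices in the support of the potential include non-zero multiples of all coordinate projections. An invariant subspace is therefore a coordinate subspace. It is also invariant under the adjacency matrix, so it is trivial by connectedness. Finally, $\PP(\|\lb V(x)\|>b)\to0$ as $\lb\to0$, so Theorem~\ref{main-bethe} applies. The case $\lb=0$ is clear.
\end{proof}

\appendix

\section{Two criteria for absolute continuity}

Both statements are variants of standard criteria; compare \cite{Kl,KLW}.

\begin{lemma}\label{lem-A1}
Let $\mu$ be a random finite measure with Stieltjes transform $f$. Let $\Omega$ be an event and $\mathcal T$ a bounded Borel set. Suppose that $\E[(\im f(E+i\eta))^2;\Omega]\le C$ for all $E\in\mathcal T$ and $0<\eta<\eta_0$. Then, almost surely on $\Omega$, the restriction of $\mu$ to $\mathcal T$ is a.c.
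\end{lemma}

\begin{proof}
Partition $\RR$ into intervals of length $\eta$. Let $\mu_\eta$ spread the mass $\mu(I\cap\mathcal T)$ uniformly over each interval $I$. If $I$ contains a point $E\in\mathcal T$, then $\mu(I)\le2\eta\im f(E+i\eta)$. So the densities satisfy $\E[\|\mu_\eta\|_{L^2}^2;\Omega]\le C'$.

By Fatou's lemma, almost surely on $\Omega$ they stay bounded in $L^2$ along a sequence $\eta\to0$. They converge weakly to $\mu|_{\mathcal T}$, which therefore has an $L^2$ density.
\end{proof}

\begin{lemma}\label{lem-A2}
Suppose that for every $x$ the spectral measure of $H_x$ at $x$ is a.c.\ on $I$. Then no $H_x$ has singular spectrum in $I$.
\end{lemma}

\begin{proof}
Let $\mathcal H_x$ be the singular subspace of $H_x$ over $I$. By assumption, its elements vanish at $x$. If $\psi\in\mathcal H_x$, then $(H_x-z)^{-1}\psi\in\mathcal H_x$ also vanishes at $x$. Its restriction to the cone of a child $y$ is therefore $(H_y-z)^{-1}(\psi|_{\TT_y})$.

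So the spectral measure of $\psi$ is the sum of those of the $\psi|_{\TT_y}$, and $\psi|_{\TT_y}\in\mathcal H_y$. By induction, $\psi$ vanishes everywhere.
\end{proof}

\end{document}
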